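\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\Simp}{Simp}
\DeclareMathOperator{\im}{im}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\s}{\mathfrak S}
\newcommand{\e}{\mathbf e}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\bNR}{\mathbf b_1^{\mathrm{NR}}}
\newcommand{\Mm}[2]{\mathcal M_{#1,#2}}
\newcommand{\Mmb}[2]{\overline{\mathcal M}_{#1,#2}}
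\newcommand{\NR}[1]{\mathcal M^{\mathrm{NR}}_{1,#1}}
\newcommand{\Jmb}[3]{\overline{\mathcal J}^{#1}_{#2,#3}}

\begin{document}

\title[Genus one compactified Jacobians via the Abel map]{The cohomology of genus one fine compactified universal Jacobians via the Abel map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Pagani and Tommasi for the equivariant Hodge Euler characteristic of an arbitrary genus $1$ fine compactified universal Jacobian $\Jmb d1n$.

We show that the Abel map identifies the cohomology of $\Jmb d1n$ with an explicit direct summand of the cohomology of $\Mmb1{n+1}$. The Jacobian needs to be described only over curves with at most one node. No classification result and no decomposition or support theorem is used.
\end{abstract}
\maketitle

\section{Introduction}

A nonsingular pointed curve of genus $1$ is isomorphic, by an Abel map, to its Jacobian of any degree $d$. Over $\Mm1n$ the universal Jacobian is therefore a copy of the universal curve. Over $\Mmb1n$ the two differ. The universal curve extends to $\Mmb1{n+1}$, whereas the universal Jacobian has many \emph{fine} compactifications $\Jmb d1n$ inside the moduli stack of simple sheaves of Altman--Kleiman \cite{AK} and Esteves \cite{Est}. Some are defined by polarisations \cite{KP,Mel}. Pagani and Tommasi \cite{PT} classified all of them and found others; see \cite{FPV} for arbitrary genus.

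The main result of \cite{PT}, their Theorem~5.6, computes the cohomology of every $\Jmb d1n$. In its statement, $\bfb_0$ and $\bNR$ are the generating functions, known from Getzler's work, for the equivariant Hodge Euler characteristics of the moduli spaces of stable genus $0$ curves and of stable genus $1$ curves without rational tails.

\begin{theorem*}[Theorem~\ref{main}]
For all $n\geq1$ and $d\in\Z$, the $\s_n$-equivariant Hodge Euler characteristic of any fine compactified universal Jacobian $\Jmb d1n$ is the degree $n$ part of the symmetric function
$\bigl((1+p_1)(\bNR)'\bigr)\circ(p_1+\bfb_0')$.
\end{theorem*}

The original proof classifies the fine compactified Jacobians of a cycle of rational curves, singles out the smoothable ones by Kodaira's classification of elliptic fibres, and then identifies $\Jmb d1n$ over each stratum of $\Mmb1n$. Two other methods show, in every genus, that the cohomology does not depend on the compactification. One uses the decomposition theorem and the support theorem of Migliorini--Shende--Viviani \cite{MSV}; see also \cite{BMSY,Wu}. The other, due to Pandharipande--Petersen--Schmitt--Wood \cite{PPSW}, starts from the description of compactified Jacobians by combinatorial stability conditions and matches the contributions of all boundary strata. With either method, one compactification remains to be computed.

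The purpose of this paper is to show that in genus $1$ it is enough to look at curves with at most one node. Over these curves the Abel map is a morphism that contracts the rational tails and nothing else. Moreover, a correspondence between two families of curves is a \emph{divisor} on their fibre product, so it cannot detect a codimension $2$ subset of the base. As a result, the cohomology behaves as if the Abel map were everywhere a blow-down.

\begin{theorem*}[Theorem~\ref{blowup}]
Let $\Delta_I\subset\Mmb1n$ be the divisor of curves having a rational tail marked by $I$. There is an $\s_n$-equivariant isomorphism of Hodge structures
\[
H^k(\Mmb1{n+1})\cong H^k(\Jmb d1n)\oplus\bigoplus_{|I|\geq2}H^{k-2}(\Delta_I)(-1).
\]
\end{theorem*}

The first theorem follows by cutting the universal curve into pieces. We also obtain a shorter form of the formula (Corollary~\ref{short}).

Both statements involve an action of $\s_n$, although permuting the marked points does not preserve every $\Jmb d1n$ (Remark~\ref{notinvariant}). In Corollary~\ref{action} we show that the resulting birational action always induces an action on cohomology, which is the usual one when $\Jmb d1n$ is preserved. The theorems thus hold with no symmetry hypothesis.

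\subsection{Acknowledgements}
The argument borrows several ideas. Relative correspondences are due to Corti--Hanamura \cite{CH}. The dimension count is modelled on the proof, by the closure of the graph, that two small resolutions have the same motive; see de Cataldo--Migliorini \cite[Section~3]{dCM}. That relative correspondences between families of curves are divisors is exploited by M\"uller-Stach--Saito \cite[Section~1.5]{MSS}, and Kawabe \cite{Kaw} uses such correspondences to compare a genus $1$ fibred surface with its Jacobian. Twisting along tails is a standard device \cite{CE,KP}, and Lemma~\ref{seesaw} is the classical seesaw argument. The plethysm that ends the proof of Theorem~\ref{main} concerns only moduli of curves, and there we follow \cite{Get,PT}.

\subsection{Notation}
The ground field is $\mathbb C$. Cohomology groups and Chow groups $A_m$ have rational coefficients. The cohomology of a smooth and proper Deligne--Mumford stack is pure and satisfies Poincar\'e duality.

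We fix $n\geq1$ and $d\in\Z$. We put $B=\Mmb1n$, which has dimension $n$, and write $\rho\colon C=\Mmb1{n+1}\to B$ for the universal curve and $P_1,\dots,P_n$ for its sections. The letter $I$ denotes a subset of $\{1,\dots,n\}$ with at least $2$ elements. The smooth divisor
\[
\Delta_I\cong\Mmb1{I^c\cup\{*\}}\times\Mmb0{I\cup\{*\}}\subset B
\]
parametrises curves with a separating node whose genus $0$ side, the \emph{rational tail}, is marked by $I$. These tails sweep out a smooth divisor $j_I\colon T_I\hookrightarrow C$, with projection $q_I\colon T_I\to\Delta_I$. We put $D=\coprod_I\Delta_I$.

Finally, $U\subset B$ is the open locus of curves with at most one node, and a subscript $U$ means restriction to $U$. The complement of $U$ has dimension at most $n-2$.

\section{Fine compactified Jacobians of curves with one node}

In this section we describe a fine compactified universal Jacobian over $U$. We use two foundational facts on the rigidified moduli space $\Simp^d$ of simple torsion-free sheaves of rank $1$ and degree $d$.
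\begin{itemize}
\item[(S1)] $\Simp^d(C/B)$ is a smooth Deligne--Mumford stack, representable and flat of relative dimension $1$ over $B$ (\cite{AK,Est,Mel}).
\item[(S2)] If $E$ is an irreducible nodal or smooth curve of arithmetic genus $1$ and $P\in E$ is a smooth point, then $x\mapsto\mathcal I_x((d+1)P)$ is an isomorphism $E\to\Simp^d(E)$, where $\mathcal I_x$ is the ideal sheaf of $x$ (\cite[(8.8), (8.9)]{AK}).
\end{itemize}

\begin{definition}[\cite{PT}]
A \emph{fine compactified universal Jacobian} $\Jmb d1n$ is an open substack $J\neq\varnothing$ of $\Simp^d(C/B)$ whose projection $\pi\colon J\to B$ is proper.
\end{definition}

From now on we fix such a $J$.

\begin{lemma}\label{normalise}
The stack $J$ is smooth, proper and irreducible of dimension $n+1$, and the fibres of $J_U\to U$ are irreducible. After tensoring with $\cO_C(\sum m_IT_I)$ for suitable $m_I\in\Z$, the stack $J_U$ consists of all simple sheaves of degree $d$ that have degree $0$ on the rational tail, if there is one.
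\end{lemma}

\begin{proof}
By (S1), $J$ is smooth and $\pi$ is flat. Being also proper, $\pi$ is surjective. Let $X$ be a curve in $U$. If $X$ is irreducible, then $\Simp^d(X)\cong X$. Otherwise $X$ is the union of a smooth genus $1$ curve $E$ and a tail $R\cong\mathbb P^1$. A simple sheaf is invertible at a separating node, so in this case $\Simp^d(X)=\coprod_{m\in\Z}\pic^{d-m}(E)$, where $m$ is the degree on $R$. In both cases $\Simp^d(X)$ is separated, with irreducible connected components. The fibre $J_X$ is open and proper, hence a union of these components.

In particular the fibres over $\Mm1n$ are irreducible, so $J$ is irreducible by flatness. As $B$ is normal, Zariski's connectedness theorem shows that all fibres of $\pi$ are connected. Thus $J_X$ is a single component. Degrees are locally constant in families, so $m$ takes a constant value $m_I$ on $\Delta_I\cap U$. It remains to note that $\cO_C(T_I)$ has degree $-1$ on the tails over $\Delta_I\cap U$ and is trivial away from $\Delta_I$.
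\end{proof}

Tensoring with $\cO_C(\sum m_IT_I)$ is an automorphism of $\Simp^d(C/B)$ that is the identity over $\Mm1n$. We replace $J$ by its image. Then \emph{$J_U$ is preserved by $\s_n$.}

\begin{lemma}\label{abel}
For $1\leq i\leq n$, the isomorphism $x\mapsto\cO((d+1)P_i-x)$ over $\Mm1n$ extends to a morphism $a_i\colon C_U\to J_U$. Two distinct points of a curve have the same image under $a_i$ if and only if both lie on its rational tail.
\end{lemma}

\begin{proof}
Let $c\colon C_U\to W$ be the morphism of families of curves over $U$ obtained by forgetting all markings except $P_i$ and stabilising. It contracts exactly the rational tails, and the fibres of $W$ are irreducible. Put
\[
a_i(x)=c^*\bigl(\mathcal I_{c(x)}((d+1)P_i)\bigr).
\]
The base $U$ is covered by two open sets: over the first $c$ is an isomorphism, and over the second $W$ is smooth, so that $\mathcal I_{c(x)}$ is invertible. Hence the formula defines a flat family of simple sheaves, of degree $0$ on the tails. The last assertion follows from (S2).
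\end{proof}

\section{Correspondences over \texorpdfstring{$\Mmb1n$}{the moduli space}}

In this section we explain how to pass from $U$ to $B$.

Let $S$ be $B$ or $U$, and let $X,Y,Z$ be smooth irreducible Deligne--Mumford stacks, proper and representable over $S$. A \emph{correspondence} of dimension $m$ from $X$ to $Y$ is an element of $A_m(X\times_SY)$. To compose it with a correspondence from $Y$ to $Z$, one pulls back their exterior product along the diagonal of $Y$, and pushes the result forward from $X\times_SY\times_SZ$ to $X\times_SZ$. We write $f_*$ for the graph of an $S$-morphism $f$, and $f^*$ for its transpose. We need the following standard rules.
\begin{itemize}
\item[(C1)] Composition is associative, satisfies $(fg)_*=f_*g_*$, and commutes with restriction from $B$ to $U$.
\item[(C2)] If $S=B$, a correspondence of dimension $m$ induces, through its cycle class in $X\times Y$, morphisms of Hodge structures $H^k(X)\to H^{k+2l}(Y)(l)$, where $l=\dim Y-m$. This respects composition, and $f_*$ and $f^*$ induce the usual maps.
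\end{itemize}
For varieties see \cite[Section~16.1]{Ful} and \cite[Section~2]{CH}. The proofs use only Poincar\'e duality and the formal properties of Gysin maps and cycle classes. With rational coefficients they apply to Deligne--Mumford stacks \cite{Vis}, and projectivity plays no role.

\begin{lemma}\label{extend}
Suppose that the fibres of $X\to B$ and $Y\to B$ have dimension at most $r$ and $r'$. For $m\geq n-1+r+r'$, the restriction
$A_m(X\times_BY)\to A_m(X_U\times_UY_U)$
is bijective.
\end{lemma}

\begin{proof}
The part of $X\times_BY$ over $B\setminus U$ has dimension at most $n-2+r+r'<m$. Apply the excision sequence.
\end{proof}

In particular $a_{i*}$ and $a_i^*$ extend uniquely to correspondences of dimension $n+1$ over $B$, for which we keep the same names. The lemma also provides the group action.

\begin{corollary}\label{action}
The closures of the graphs of the permutations $\sigma\colon J_U\to J_U$ define an action of $\s_n$ on the Hodge structures $H^k(J)$. If $\sigma$ extends to an automorphism of $J$, it acts on $H^k(J)$ as that automorphism does.
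\end{corollary}

\begin{proof}
The map $\sigma$ becomes a morphism over $U$ once the structure map of its source is composed with $\sigma\colon B\to B$. The identity $\sigma_*\tau_*=(\sigma\tau)_*$ holds over $U$, hence over $B$ by Lemma~\ref{extend}. If $\sigma$ extends, the closure of its graph is the graph of the extension.
\end{proof}

\begin{remark}\label{notinvariant}
The action depends only on the action of $\s_n$ over $\Mm1n$, so it is unaffected by the twist in Lemma~\ref{normalise}. Some such construction is needed. For $n=2$ and $d=0$, consider the curve with two rational components meeting twice. The line bundles in $J$ have two consecutive degrees $m,m+1$ on the component through $P_1$ \cite[Remark~3.6]{PT}. The transposition turns these into $-m,-m-1$, so it preserves no $\Jmb012$.
\end{remark}

\section{Cohomology of \texorpdfstring{$\Jmb d1n$}{fine compactified universal Jacobians}}

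In this section we compare $J$ with the universal curve and deduce the formula of Pagani and Tommasi.

\subsection{Comparison with the universal curve}
The divisor $T_I$ defines a correspondence $t_I=j_{I*}q_I^*$ from $\Delta_I$ to $C$, with transpose $s_I=q_{I*}j_I^*$. Put $t=\sum_It_I$ and $a=\frac1n\sum_ia_{i*}$.

\begin{theorem}\label{blowup}
For every $k$, the sequence
\begin{equation}\label{sequence}
0\longrightarrow H^{k-2}(D)(-1)\xrightarrow{\ t\ }H^k(C)\xrightarrow{\ a\ }H^k(J)\longrightarrow0
\end{equation}
is a split exact sequence of Hodge structures with $\s_n$-action.
\end{theorem}

We first treat a single Abel map. This already proves the theorem apart from the group action.

\begin{lemma}\label{single}
For each $i$, the sequence \eqref{sequence} with $a_{i*}$ in place of $a$ is exact, and $(-s_I)_I$ is a left inverse of $t$.
\end{lemma}

\begin{proof}
We claim that, for some $c_I\in\Q$,
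\begin{enumerate}
\item $a_{i*}a_i^*=\id$;
\item $a_{i*}t_I=0$;
\item $s_It_I=-\id$, and $s_It_{I'}=0$ for $I\neq I'$;
\item $a_i^*a_{i*}=\id+\sum_Ic_I\,t_Is_I$.
\end{enumerate}
These are identities in $A_{n+1}(J\times_BJ)$, $A_n(\Delta_I\times_BJ)$, $A_{n-1}(\Delta_{I'}\times_B\Delta_I)$ and $A_{n+1}(C\times_BC)$ respectively. By Lemma~\ref{extend} we may check all four over $U$, where the $\Delta_I$ are disjoint and each $q_I$ is a $\mathbb P^1$-bundle.

There (1) holds because $a_i$ is proper and birational, (2) because $a_i$ contracts the fibres of $q_I$, and (3) because the normal bundle of $T_I$ has degree $-1$ on those fibres. For (4), the definition of composition shows that $a_i^*a_{i*}$ is represented by a cycle of dimension $n+1$ on $C_U\times_{J_U}C_U$. By Lemma~\ref{abel}, the irreducible components of this stack are the diagonal and the $(T_I\times_{\Delta_I}T_I)_U$. They all have dimension $n+1$, and their classes are $\id$ and $t_Is_I$. The diagonal has coefficient $1$ because $a_i$ is an isomorphism over $\Mm1n$. This proves the claim.

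On cohomology, (1) shows that $a_{i*}$ is surjective, (3) gives the left inverse of $t$, and (2) and (4) give the two inclusions between $\im t$ and $\ker a_{i*}$.
\end{proof}

To restore the symmetry we compare the different Abel maps.

\begin{lemma}\label{seesaw}
We have $\pi_*a_{i*}=\rho_*$ and $a_{i*}\rho^*=\pi^*$. If $x\in H^k(C)$ and $\rho_*x=0$, then $a_{i*}x-a_{1*}x\in\im\pi^*$.
\end{lemma}

\begin{proof}
By Lemma~\ref{extend} we may compute the correspondences over $U$. The two equalities hold because $a_i$ is a birational morphism over $U$.

For the last statement we may assume $n\geq2$, so that generic automorphism groups are trivial. On the generic fibre of $\pr_J\colon C_U\times_UJ_U\to J_U$, the graph of $a_i$ is a point $x_i$, and the class of $(d+1)P_i-x_i$ does not depend on $i$. Hence
\[
a_{i*}-a_{1*}-(d+1)\,\pr_C^*(P_i-P_1)
\]
is rationally equivalent to a combination of prime divisors that do not dominate $J_U$. If such a divisor meets the part over $\Mm1n$, where $\pr_J$ has irreducible fibres, it is the preimage of a divisor of $J_U$. Otherwise it does not dominate $C_U$ either, and it is the preimage of a divisor of $C_U$, because $\pr_C$ has irreducible fibres by Lemma~\ref{normalise}.

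Therefore $a_{i*}-a_{1*}=\pr_C^*\alpha+\pr_J^*\beta$ for divisor classes $\alpha$ on $C$ and $\beta$ on $J$. This correspondence acts by $x\mapsto\pi^*\rho_*(\alpha\cdot x)+\beta\cdot\pi^*\rho_*x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{blowup}]
The map $t$ and its left inverse are equivariant. So is $a$, since $\sigma_*a_{i*}=a_{\sigma(i)*}\sigma_*$ holds over $U$ and hence over $B$.

By Lemma~\ref{single} the maps $a_{i*}$ are surjective with the same kernel, so $a=(\id+\nu)a_{1*}$ for an endomorphism $\nu$ of $H^k(J)$. By Lemma~\ref{seesaw}, $\nu$ maps $H^k(J)$ into $\ker\pi_*$, maps $\ker\pi_*$ into $\im\pi^*$, and vanishes on $\im\pi^*$. Thus $\nu^3=0$ and $\id+\nu$ is invertible. Exactness now follows from Lemma~\ref{single}.
\end{proof}

\subsection{The generating function}
For a stack $X$ with an $\s_m$-action, let $\e^{\s_m}(X)=\sum_k(-1)^k[H_c^k(X)]$ be its equivariant Hodge Euler characteristic. We regard it as a symmetric function of degree $m$ with coefficients in the Grothendieck ring of Hodge structures. It is additive over invariant stratifications, and so is also defined for invariant constructible subsets. For $X=J$ we use the action of Corollary~\ref{action}. We write $L=[\Q(-1)]$, $p_m$ for the power sums and $\circ$ for plethysm. The derivative $f'=\partial f/\partial p_1$ corresponds to restriction from $\s_m$ to $\s_{m-1}$.

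A \emph{necklace} is a nodal or smooth curve of genus $1$ without separating nodes. Let $\NR m\subset\Mmb1m$ be the locus of necklaces. Summing over all $m$ with $2g-2+m>0$, put
\[
\bfa_g=\sum_m\e^{\s_m}(\Mm gm),\qquad
\bfb_g=\sum_m\e^{\s_m}(\Mmb gm),\qquad
\bNR=\sum_{m\geq1}\e^{\s_m}(\NR m).
\]
The last series is made explicit by the following formula of Getzler \cite{Get,Pet12}, which is not needed in the proof. Here $\dot f=\partial f/\partial p_2$, $\psi_m(f)=p_m\circ f$ and $\phi$ is Euler's function:
\[
\bNR=\bfa_1-\frac12\sum_{m\geq1}\frac{\phi(m)}m\log\bigl(1-\psi_m(\bfa_0'')\bigr)
+\frac{\dot\bfa_0(1+\dot\bfa_0)+\frac14\psi_2(\bfa_0'')}{1-\psi_2(\bfa_0'')}.
\]

\begin{theorem}[{\cite[Theorem~5.6]{PT}}]\label{main}
For each $n\geq1$ choose a fine compactified universal Jacobian $\Jmb d1n$ of any degree. Then
\begin{equation}\label{formula}
\sum_{n\geq1}\e^{\s_n}(\Jmb d1n)=\bigl((1+p_1)(\bNR)'\bigr)\circ(p_1+\bfb_0')-(1+L).
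\end{equation}
\end{theorem}

(Subtracting $1+L$ only removes the term of degree $0$. The formula in \cite{PT} is printed without it and is to be read in positive degrees.)

\begin{proof}
Every stable curve $X$ of genus $1$ is a necklace with trees of rational curves attached. Let $N_n\subset C$ be the constructible set of points that lie on the necklace of their fibre. The stack $D$ parametrises pairs $(X,q)$ with $q$ a separating node. For such a pair, let $R_q\cong\mathbb P^1$ be the component through $q$ on the genus $0$ side. The complement of the necklace in $X$ is the disjoint union of the affine lines $R_q\setminus\{q\}$. Over each $\s_n$-orbit of topological strata of $D$, these lines form an equivariant $\mathbb A^1$-bundle. Together with Theorem~\ref{blowup} this gives
\begin{equation}\label{difference}
\e^{\s_n}(J)=\e^{\s_n}(C)-L\,\e^{\s_n}(D)=\e^{\s_n}(N_n).
\end{equation}

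Let $C_m^{\mathrm{NR}}$ be the universal curve over $\NR m$. It is the disjoint union of its $m$ sections and of their complement, which is $\NR{m+1}$. As $\NR1=\Mmb11$ has class $1+L$, we get
\[
\sum_{m\geq1}\e^{\s_m}(C_m^{\mathrm{NR}})=p_1(\bNR)'+(\bNR)'-(1+L).
\]
A point of $N_n$ is obtained from a point of some $C_m^{\mathrm{NR}}$ by placing at each of the $m$ markings either a single label or a stable rational tail. This description is unique up to $\s_m$. Labels and tails have generating function $p_1+\bfb_0'$, and this substitution is the operation that plethysm describes. So $\sum_n\e^{\s_n}(N_n)$ is the right hand side of \eqref{formula}.
\end{proof}

We conclude with two further consequences of Theorem~\ref{blowup}. The second was also proved in \cite{PT}.

\begin{corollary}\label{short}
We have
\[
\sum_{n\geq1}\e^{\s_n}(\Jmb d1n)=\bfb_1'\,(1-L\,\bfb_0')-(1+L),
\]
and the even cohomology of every $\Jmb d1n$ is algebraic.
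\end{corollary}

\begin{proof}
The generating functions of $C$ and $D$ are $\bfb_1'-(1+L)$ and $\bfb_1'\bfb_0'$, so the formula follows from \eqref{difference}. The even cohomology of $\Mmb1{n+1}$ is spanned by classes of strata \cite{Pet14}, and the surjection $a$ is induced by an algebraic cycle.
\end{proof}

\begin{example}
Let $n=3$, put $\lambda=L(1+L)^2$, and write $[\mu]$ for the Schur function of a partition $\mu$. Then
\[
\e^{\s_3}(\Mmb14)=(L^4+6L^3+11L^2+6L+1)\,[3]+3\lambda\,[2,1]
\]
and $L\,\e^{\s_3}(D)=2\lambda\,[3]+\lambda\,[2,1]$. The difference is
\[
\e^{\s_3}(\Jmb d13)=(L^4+4L^3+7L^2+4L+1)\,[3]+(2L^3+4L^2+2L)\,[2,1],
\]
in agreement with the tables of \cite{PT}.
\end{example}

\end{document}
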